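\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\otp}{otp}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\newcommand{\pf}{\par\noindent\emph{Proof}. \newline}
\newcommand{\qedref}[1]{\par\hfill$\square_{\ref{#1}}$\par\medskip}

\title[The first omitting cardinal of a space]{The first omitting cardinal of a space with singular dispersion character}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A topological space is $\mu$-resolvable iff it has a coloring by $\mu$ colors in which no nonempty open set omits a color. Let $\lambda$ be a singular cardinal, and suppose that every nonempty open subset of $X$ has at least $\lambda$ points. We prove in ZFC that $X$ is $\lambda$-resolvable if it has no discrete subspace of size $\lambda$, and that $X$ is $\omega$-resolvable if it is regular and has no closed discrete subspace of size $\lambda$. This settles two problems of Juh\'asz, Soukup and Szentmikl\'ossy.
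\end{abstract}

\maketitle

\section{Introduction}

A topological space $X$ is \emph{$\mu$-resolvable} iff it contains $\mu$ pairwise disjoint dense sets. Equivalently, some coloring $c:X\rightarrow\mu$ attains every color on every nonempty open set. Let $\alpha(X)$ be the least cardinal $\mu$ for which there is no such coloring. We call it \emph{the first omitting cardinal} of $X$, after the cardinal $\alpha_M$ of Garti and Hayut \cite{GH1,GH2}. Their cardinal is defined in the same way, with the sets $[A]^{\aleph_0\text{-bd}}$ for $A\in[\lambda]^\lambda$ in the role of the open sets.

The \emph{dispersion character} $\Delta(X)$ is the least size of a nonempty open subset of $X$. Clearly $\alpha(X)\leq\Delta(X)^+$, and $X$ is \emph{maximally resolvable} iff equality holds.

Pavlov \cite{Pa} discovered that a space whose discrete subspaces are small relative to $\Delta(X)$ is maximally resolvable, and that a regular space whose closed discrete subspaces are small is $\omega$-resolvable. Juh\'asz, Soukup and Szentmikl\'ossy brought both results to their natural form at an uncountable \emph{regular} cardinal $\lambda\leq\Delta(X)$. If $X$ has no discrete subspace of size $\lambda$ then it is $\lambda$-resolvable (\cite{JSS1}, Theorem 2.2). If $X$ is regular and has no closed discrete subspace of size $\lambda$ then it is $\omega$-resolvable (\cite{JSS2}, Section 3).

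Each of these papers asks whether $\lambda$ may be singular. The new case is the one in which $\Delta(X)=\lambda$ and the subspaces in question exist in every size below $\lambda$. For discrete subspaces, a positive answer for Hausdorff spaces is given in \cite{JSS1} under the assumption that all singular cardinals are strong limit. That assumption prevents the new case from arising, whereas in other models it does happen that the spread of a regular space is singular and not attained, see \cite{Ro}. Problem 2.4 of \cite{JSS1} singles out regular spaces and $\lambda=\aleph_{\omega_1}$, where even two disjoint dense sets were not known to exist. For closed discrete subspaces the question is raised in Section 3 of \cite{JSS2}, and Theorem 3.2 there is a partial answer for countable cofinality.

We shall give a positive answer to both problems, for every singular $\lambda$ and with no assumption on cardinal arithmetic. These are Theorems \ref{thmspread} and \ref{thmextent}. The first one needs no separation axiom.

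When $\Delta(X)$ is singular, maximal resolvability says that the first omitting cardinal is the successor of a singular cardinal. This is the situation studied in \cite{GH2}. In the main argument of that paper (Claim 3.5 and Theorem 3.7), short sequences are covered by small sets and each small set accounts for few possible values. The supremum of all these values then stays below a successor cardinal. We apply a similar bounding argument to the dead ends of a construction of length $\cf(\lambda)$. The covering is supplied by ladders of Shelah instead of Magidor forcing, so no large cardinals are involved. Our proof also resembles Theorem 2.4 of \cite{GH2} in reading a coloring of a generic extension, where cofinalities may have changed, along a ladder of the ground model. The theorems of \cite{GH2} themselves are not used.

Spaces and subspaces are nonempty, and regular spaces are $T_1$. Closure and interior are denoted by $\cl$ and $\inte$. A set is \emph{closed discrete} iff it has no accumulation point. A set is \emph{left-separated} iff it has a well-ordering in which each point lies outside the closure of its predecessors. It is \emph{right-separated} iff the same holds with successors in place of predecessors. Throughout, $\lambda$ is a singular cardinal unless we say otherwise, $\kappa=\cf(\lambda)$, and a set is \emph{small} iff its size is less than $\lambda$. Thus a union of fewer than $\kappa$ small sets is small.

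We use two classical facts. One is the Erd\H{o}s--Dushnik--Miller relation $\lambda\rightarrow(\lambda,\omega)^2$, \cite{DM}. The other is the theorem of Erd\H{o}s and Tarski \cite{ET} that a space with disjoint families of nonempty open sets in every size below $\lambda$ has such a family of size $\lambda$. The remaining background is collected in the following theorem. Parts $(a)$, $(b)$ and $(c)$ are Lemmas 1.1, 1.2 and 2.1 of \cite{JSS1}, where $(a)$ is due to El'kin. Part $(d)$ comes from \cite{JSS2}.

\begin{theorem}
\label{known} Let $X$ be a space and let $\mu$ be an infinite cardinal.
\begin{enumerate}
\item [$(a)$] If every nonempty open subset of $X$ has a $\mu$-resolvable subspace then $X$ is $\mu$-resolvable.
\item [$(b)$] If no nonempty open subset of $X$ is a union of fewer than $\mu$ left-separated sets then $X$ is $\mu$-resolvable.
\item [$(c)$] If $\mu$ is uncountable and regular, $|X|\geq\mu$ and $X$ has no right-separated subspace of size $\mu$, then $X$ has a $\mu$-resolvable subspace.
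\item [$(d)$] If $X$ is regular, $\Delta(X)>\mu$ and every closed discrete subset of $X$ has size at most $\mu$, then $X$ is $\omega$-resolvable.
\end{enumerate}
\end{theorem}
\qedref{known}

\section{Spaces of small spread}

This section is devoted to the problem from \cite{JSS1}. We have to manufacture a discrete subspace of size $\lambda$ out of the failure of resolvability. It is natural to choose larger and larger pieces in $\kappa$ steps, but at a limit step the pieces chosen so far may leave no room for the next one. Our remedy is to run many such constructions at once, arranged along a tree. At each node only a few of the immediate successors will be stuck, and we need a branch which avoids them cofinally often.

For a family $H$ of functions with domain $\kappa$, let $T(H)=\{h\rest i:h\in H,\ i<\kappa\}$. If $s\in T(H)$ then $H_s=\{h\in H:s\subseteq h\}$. The ladders in the next proof come from Shelah's construction of partial squares, \cite{Sh}.

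\begin{lemma}
\label{ladders} Assume that $\kappa<\mu$ are infinite regular cardinals. \newline
There is a family $H$ of at most $\mu^+$ functions from $\kappa$ into $\mu^+$ with the following property. For every $b:T(H)\rightarrow[\mu^+]^{\leq\mu}$ there is $h\in H$ such that $h(i)\notin b(h\rest i)$ for cofinally many $i<\kappa$.
\end{lemma}

\pf
Fix a surjection $e_\alpha:\mu\rightarrow\alpha$ for each $0<\alpha<\mu^+$. Fix also an increasing cofinal map $g_\rho:\kappa\rightarrow\rho$ for each $\rho<\mu$ of cofinality $\kappa$.

Let $\gamma<\mu^+$ have cofinality $\kappa$, and let $\chi$ be a large regular cardinal. Choose $N\prec(\mathcal{H}(\chi),\in)$ of size less than $\mu$, containing $\mu$, $\gamma$ and $\langle e_\alpha:0<\alpha<\mu^+\rangle$, such that $\xi=N\cap\mu$ is an ordinal of cofinality $\kappa$. The union of a suitable chain of length $\kappa$ will do. Put $A=N\cap\gamma$. Since $\kappa\subseteq N$, the set $A$ is cofinal in $\gamma$. By elementarity $A\cap\alpha=e_\alpha[\xi]$ for every nonzero $\alpha\in A$, and $A$ is closed under the successor operation.

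We claim that $\sup(a)\in A$ whenever $a\subseteq A$ and $|a|<\kappa$. If not, then $\alpha=\sup(a)$ is a limit ordinal below $\gamma$ and $\cf(\alpha)<\kappa$. Let $\alpha^*=\min(A\setminus\alpha)$, so that $\sup(N\cap\alpha^*)=\alpha<\alpha^*$. If $\alpha^*$ were a successor ordinal or had cofinality less than $\mu$, then $N$ would include a cofinal subset of $\alpha^*$. Hence $\cf(\alpha^*)=\mu$. An increasing cofinal map from $\mu$ to $\alpha^*$ which belongs to $N$ sends $\xi$ cofinally into $N\cap\alpha^*$. So $\cf(\alpha)=\cf(\xi)=\kappa$, a contradiction.

The ordinal $\rho=\otp(A)$ is below $\mu$ and has cofinality $\kappa$. Let $h_\gamma(i)$ be the $g_\rho(i)$-th element of $A$. Then $h_\gamma$ is increasing and cofinal in $\gamma$. Let $H$ consist of all the functions $h_\gamma$.

If $0<i<\kappa$ then $\alpha=\sup\{h_\gamma(l)+1:l<i\}$ belongs to $A$. So the range of $h_\gamma\rest i$ is covered by $e_\alpha[\xi]$, which is an initial segment of $A$, and $h_\gamma\rest i$ is determined by $\alpha,\xi,\rho$ and $i$. It follows that for each $\beta<\mu^+$ at most $\mu$ members of $T(H)$ have their range in $\beta$.

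Given $b$, we can therefore define a function from $\mu^+$ into $\mu^+$ by
$$
\beta\longmapsto\sup\bigcup\{b(s):s\in T(H),\ {\rm Rang}(s)\subseteq\beta\}.
$$
Let $E$ be the club of its closure points. Let $\gamma$ be the supremum of the first $\kappa$ members of $E$ whose cofinality is $\kappa$. We show that $h=h_\gamma$ is as required.

Fix $i_0<\kappa$. Choose $\delta\in E$ of cofinality $\kappa$ with $h(i_0)<\delta<\gamma$, and let $i$ be the least ordinal such that $h(i)\geq\delta$. Then $i>i_0$. The range of $h\rest i$ is a subset of $\delta$ of size less than $\kappa$, so it is bounded in $\delta$. Hence $b(h\rest i)\subseteq\delta$ and $h(i)\notin b(h\rest i)$.
\qedref{ladders}

For the next two claims fix a regular $\mu$ with $\kappa<\mu<\lambda$ and a family $H$ as in the lemma. Notice that $|H|<\lambda$. Fix also an increasing sequence $\langle\nu_i:i<\kappa\rangle$ of regular cardinals, cofinal in $\lambda$, with $\nu_0\geq\mu$.

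\begin{claim}
\label{clmleft} Separation from the left. \newline
If $\Delta(X)\geq\lambda$ and $X$ has no $\mu$-resolvable subspace, then $X$ has a left-separated subspace of size $\lambda$.
\end{claim}

\pf
By Theorem \ref{known}$(b)$ we may pass to an open subspace and assume that $X$ is a union of fewer than $\mu$ left-separated sets. Then every subset of $X$ of size at least $\nu_i$ contains a left-separated set of size $\nu_i$.

We define sets $B_{s,h}$ for $s\in T(H)$ and $h\in H_s$, by recursion on the length $i$ of $s$. Put
$$
W_s=\bigcup\{B_{s\rest l,h}:l<i,\ h\in H_s\}.
$$
If $W_s$ is dense, let $B_{s,h}=\varnothing$ for all $h\in H_s$. Otherwise the open set $X\setminus\cl(W_s)$ has at least $\lambda$ points. In this case let $\langle B_{s,h}:h\in H_s\rangle$ be pairwise disjoint left-separated subsets of $X\setminus\cl(W_s)$, each of size $\nu_i$.

Fix $s$ of length $i$. The sets $B_{s\rest l,h}$ with $l\leq i$ and $h\in H_s$ are pairwise disjoint. For a fixed $l$ this holds by their choice. If $l<l'\leq i$ and $h,h'\in H_s$ then $B_{s\rest l,h}\subseteq W_{s\rest l'}$, and this set is disjoint from $B_{s\rest l',h'}$. Consequently the sets $W_t$, where $t$ ranges over the immediate successors of $s$, are pairwise disjoint. As $X$ is not $\mu$-resolvable, the set
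$$
b(s)=\{\alpha:s^\frown\alpha\in T(H)\text{ and }W_{s^\frown\alpha}\text{ is dense}\}
$$
has size less than $\mu$.

Apply Lemma \ref{ladders} to $b$ and get $h\in H$. Write $B_i=B_{h\rest i,h}$. For cofinally many $i$ the set $W_{h\rest(i+1)}$ is not dense, and then $|B_{i+1}|=\nu_{i+1}$. So $\bigcup_{i<\kappa}B_i$ has size $\lambda$. Each $B_i$ is left-separated and misses the closure of $\bigcup_{l<i}B_l$, because this union is included in $W_{h\rest i}$. Hence the concatenation of the well-orderings of the sets $B_i$ left-separates their union.
\qedref{clmleft}

In the second claim the tree carries decreasing closed sets. Here there is no assumption on the dispersion character, since we intend to apply the claim to the subspace just obtained.

\begin{claim}
\label{clmright} Separation from the right. \newline
If $|Y|=\lambda$ and $Y$ has no $\mu$-resolvable subspace, then $Y$ has a right-separated subspace of size $\lambda$.
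\end{claim}

\pf
Suppose that there is no such subspace. By Theorem \ref{known}$(c)$, every subset of $Y$ of size at least $\nu_i$ contains a right-separated set of size $\nu_i$.

We begin by showing that each $Z\in[Y]^\lambda$ has a subspace of dispersion character $\lambda$. Let $Z_0$ be the set of points $z\in Z$ which have a small open neighborhood $O_z$ in $Z$. It suffices to prove that $Z_0$ is small, for then $\Delta(Z\setminus Z_0)=\lambda$.

Assume that $|Z_0|=\lambda$. We choose sets $R_i$ and small open subsets $O^i$ of $Z$ by recursion on $i<\kappa$. At stage $i$, the set $Z_0\setminus\bigcup_{l<i}O^l$ has size $\lambda$. Since $\nu_i$ is regular and greater than $\kappa$, this set contains $\nu_i$ points $z$ for which the cardinals $|O_z|$ have a common bound below $\lambda$. Among these points choose a right-separated set $R_i$ of size $\nu_i$, and let $O^i=\bigcup_{z\in R_i}O_z$. Then $O^i$ is small, includes $R_i$ and misses every later $R_j$. So $\bigcup_{i<\kappa}R_i$ is right-separated and has size $\lambda$, contrary to our assumption.

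We can now choose pairwise disjoint subspaces $Y_h\subseteq Y$ for $h\in H$, with $\Delta(Y_h)=\lambda$. For $s\in T(H)$ let
$$
Z_s=\bigcup\{Y_h:h\in H_s\},\qquad F_s=\cl(Z_s).
$$
A nonempty open subset of $F_s$ meets one of the sets $Y_h$ with $h\in H_s$, so it has size $\lambda$. The sets $Z_t$, for the immediate successors $t$ of $s$, are pairwise disjoint subsets of $F_s$. Since $F_s$ is not $\mu$-resolvable, the set
$$
b(s)=\{\alpha:s^\frown\alpha\in T(H)\text{ and }F_{s^\frown\alpha}=F_s\}
$$
has size less than $\mu$.

By Lemma \ref{ladders} there are $h\in H$ and a cofinal $I\subseteq\kappa$ such that $F_{h\rest i}\setminus F_{h\rest(i+1)}$ is nonempty for every $i\in I$. This difference is open in $F_{h\rest i}$, so it has size $\lambda$. Choose in it a right-separated set $S_i$ of size $\nu_i$. All the later sets $S_j$ lie in the closed set $F_{h\rest(i+1)}$, which misses $S_i$. Hence $\bigcup_{i\in I}S_i$ is a right-separated set of size $\lambda$, a contradiction.
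\qedref{clmright}

Together, the two claims take care of every number of colors below $\lambda$.

\begin{theorem}
\label{thmbelow} Assume that $\Delta(X)\geq\lambda$ and $X$ has no discrete subspace of size $\lambda$. \newline
Then $X$ is $\mu$-resolvable for every $\mu<\lambda$.
\end{theorem}

\pf
We may assume that $\mu$ is regular and greater than $\kappa$. If $X$ is not $\mu$-resolvable, then by Theorem \ref{known}$(a)$ some nonempty open set has no $\mu$-resolvable subspace. By Claim \ref{clmleft} this open set contains a left-separated set of size $\lambda$. By Claim \ref{clmright} the latter contains a right-separated set $Y$ of size $\lambda$.

So $Y$ carries two well-orderings, one separating from the left and one from the right. They cannot disagree on all the pairs from an infinite set. By $\lambda\rightarrow(\lambda,\omega)^2$ they agree on some $D\in[Y]^\lambda$. Each point of $D$ lies outside the closure of its predecessors in $D$ and outside the closure of its successors in $D$. Thus $D$ is discrete, a contradiction.
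\qedref{thmbelow}

To reach $\lambda$ colors we need many disjoint subspaces to which Theorem \ref{thmbelow} applies. The trouble is that a dense set may be small. The following lemma turns an abundance of such sets to our advantage. It is a variant of Lemmas 2.8 and 2.9 of \cite{JSS1}.

\begin{lemma}
\label{lempieces} Let $\langle\lambda_j:j<\kappa\rangle$ be an increasing continuous sequence of infinite cardinals, cofinal in $\lambda$. Assume that:
\begin{enumerate}
\item [$(a)$] $\Delta(X)\geq\lambda$, and $X$ has no $\lambda_0$ pairwise disjoint nonempty open sets.
\item [$(b)$] Every subspace $Y$ of $X$ with $\Delta(Y)\geq\lambda$ has a small subset which is somewhere dense in $Y$.
\end{enumerate}
Then there are open sets $O_j$ and pairwise disjoint sets $A_j\subseteq O_j$, for $j<\kappa$, such that:
\begin{enumerate}
\item [$(\aleph)$] Every nonempty open subset of $O_j$ contains at least $\lambda_j$ points of $A_j$.
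\item [$(\beth)$] $\bigcup_{j\geq i}O_j$ is dense in $X$ for every $i<\kappa$.
\end{enumerate}
\end{lemma}

\pf
We start with a local statement.
\begin{enumerate}
\item [$(*)$] If $W$ is nonempty and open, $S$ is small and $i<\kappa$, then there are a nonempty open $U\subseteq W$ and a small $A\subseteq U\setminus S$ such that $|A\cap U'|=|A|\geq\lambda_i$ for every nonempty open $U'\subseteq U$.
\end{enumerate}
Let $\nu=\lambda_i^+$. Take a maximal disjoint family of somewhere dense sets which are included in $W\setminus S$ and have size at most $\nu$.

Suppose first that the family has $\nu$ distinct members $P_\varepsilon$, $\varepsilon<\nu$. The open sets $W_\varepsilon=W\cap\inte\cl(P_\varepsilon)$ are nonempty. We claim that there is a nonempty open $U\subseteq W$ such that each nonempty open subset of $U$ meets $W_\varepsilon$ for $\nu$ many $\varepsilon$. Otherwise there is a disjoint family of open sets, with union dense in $W$, each member of which meets $W_\varepsilon$ for fewer than $\nu$ many $\varepsilon$. By $(a)$ this family has fewer than $\nu$ members. Since $\nu$ is regular, some $W_\varepsilon$ misses all of them, which is impossible. Now $A=U\cap\bigcup_{\varepsilon<\nu}P_\varepsilon$ satisfies $(*)$, with $|A|=\nu$.

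Suppose next that the family has fewer than $\nu$ members, and let $S'$ be its union. Then $Y=W\setminus(S\cup S')$ is dense in $W$ and $\Delta(Y)\geq\lambda$. By $(b)$, some small subset of $Y$ is somewhere dense in $X$. Choose such a set $P$ of the least possible size. The maximality of the family gives $|P|>\nu$. Let $U=W\cap\inte\cl(P)$ and $A=P\cap U$. If $U'\subseteq U$ is nonempty and open then $A\cap U'$ is dense in $U'$, so its size is $|P|$. This proves $(*)$.

We define $O_j$ and $A_j$ by recursion. Call $(U,A)$ a $j$-pair iff $U$ is nonempty and open, $A\subseteq U\setminus\bigcup_{l<j}A_l$, $|A|\leq\lambda_{j+1}$, and every nonempty open subset of $U$ contains at least $\lambda_j$ points of $A$. Take a maximal family of $j$-pairs whose first coordinates are pairwise disjoint. Let $O_j$ be the union of the first coordinates and let $A_j$ be the union of the second coordinates. Then $(\aleph)$ holds, and $|A_j|\leq\lambda_{j+1}$ by $(a)$.

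Assume that a nonempty open set $W$ misses $O_j$ for all $j\geq i$. Apply $(*)$ to $W$, $S=\bigcup_{l<i}A_l$ and $i$, and get $U$ and $A$. By continuity there is $j\geq i$ with $\lambda_j\leq|A|<\lambda_{j+1}$. The set $A$ misses $A_l$ for $l<i$ by the choice of $S$, and for $l\geq i$ since $A_l\subseteq O_l$. So $(U,A)$ is a $j$-pair and $U\cap O_j=\varnothing$. This contradicts the maximality at stage $j$, and $(\beth)$ follows.
\qedref{lempieces}

One would like to split the sets $A_j$ into $\kappa$ groups, each of which still satisfies $(\beth)$. But the set of indices $j$ for which $O_j$ is present changes from place to place, so we let a generic filter do the splitting. The cofinality of $\kappa$ may drop in the extension, and this does no harm. The forcing is used only to define open sets in the ground model. The sets assembled from them are mosaics in the sense of \cite{JSS0}.

\begin{theorem}
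\label{thmspread} Let $\lambda$ be a singular cardinal. \newline
If $\Delta(X)\geq\lambda$ and $X$ has no discrete subspace of size $\lambda$, then $X$ is $\lambda$-resolvable.
\end{theorem}

\pf
The assumptions are inherited by open subspaces, so by Theorem \ref{known}$(a)$ it suffices to find one $\lambda$-resolvable subspace. Theorem \ref{thmbelow} applies to every subspace of $X$ whose dispersion character is at least $\lambda$.

There are no $\lambda$ pairwise disjoint nonempty open sets in $X$. By the theorem of Erd\H{o}s and Tarski, the same holds for some infinite cardinal $\lambda_0<\lambda$. Extend it to an increasing continuous sequence of cardinals $\langle\lambda_j:j<\kappa\rangle$, cofinal in $\lambda$.

Suppose first that for some subspace $Y$ with $\Delta(Y)\geq\lambda$, all the small subsets of $Y$ are nowhere dense in $Y$. Then every dense subset of $Y$ has dispersion character at least $\lambda$. Using Theorem \ref{thmbelow}, choose $\kappa$ disjoint dense subsets of $Y$, and then choose $\lambda_i$ disjoint dense subsets of the $i$-th one. This shows that $Y$ is $\lambda$-resolvable.

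Otherwise Lemma \ref{lempieces} provides sets $O_j$ and $A_j$. Let $\mathbb{P}$ be the forcing notion of nonempty open subsets of $X$, where a smaller set is a stronger condition. Let $\dot{J}$ be a name for the set of all $j<\kappa$ such that some member of the generic filter is included in $O_j$. By $(\beth)$, $\dot{J}$ is forced to be cofinal in $\kappa$.

Work for a moment in a generic extension. Let $\kappa'$ be the cofinality of $\kappa$ there, and let $\langle j_\varepsilon:\varepsilon<\kappa'\rangle$ be an increasing cofinal sequence in $J$. Partition $\kappa'$ into cofinal sets $K_\varepsilon$, $\varepsilon<\kappa'$. Define $c:\kappa\rightarrow\kappa$ by $c(j_\zeta)=j_\varepsilon$ for $\zeta\in K_\varepsilon$, and $c(j)=0$ elsewhere. Call $i<\kappa$ \emph{frequent} iff $\{j\in J:c(j)=i\}$ is cofinal in $\kappa$. Cofinally many $i<\kappa$ are frequent.

Back in the ground model, let $\dot{c}$ be a name which is forced to be such a coloring. For $i,j<\kappa$ put
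\begin{gather*}
O_{j,i}=\bigcup\{p\in\mathbb{P}:p\subseteq O_j\text{ and }p\Vdash\dot{c}(j)=i\},\\
U_i=\bigcup\{p\in\mathbb{P}:p\Vdash i\text{ is frequent}\},\qquad
Z_i=U_i\cap\bigcup_{j<\kappa}(A_j\cap O_{j,i}).
\end{gather*}
For a fixed $j$ the sets $O_{j,i}$ are pairwise disjoint, because conditions with a common point are compatible. The sets $A_j$ are pairwise disjoint too, and hence so are the sets $Z_i$. Also, $\bigcup_{i\geq i_0}U_i$ is dense in $X$ for every $i_0<\kappa$.

Let $W\subseteq U_i$ be nonempty and open, and let $j_0<\kappa$. Some $p\subseteq W$ forces that $i$ is frequent. So there are $j\geq j_0$ and a condition $q\subseteq p\cap O_j$ which forces $\dot{c}(j)=i$. By $(\aleph)$, $q$ contains at least $\lambda_j$ points of $A_j$, and they all belong to $Z_i$. Since $j_0$ was arbitrary, $|W\cap Z_i|\geq\lambda$.

Thus, whenever $U_i$ is nonempty, $Z_i$ is dense in $U_i$ and $\Delta(Z_i)\geq\lambda$. By Theorem \ref{thmbelow} such a $Z_i$ has pairwise disjoint dense subsets $Z_{i,\xi}$, $\xi<\lambda_i$. For $\xi<\lambda$ let
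$$
E_\xi=\bigcup\{Z_{i,\xi}:U_i\neq\varnothing\text{ and }\xi<\lambda_i\}.
$$
These sets are pairwise disjoint. The closure of $E_\xi$ includes $U_i$ for all large $i$, so $E_\xi$ is dense in $X$.
\qedref{thmspread}

In particular, the answer to Problem 2.4 of \cite{JSS1} is positive. Adding the regular case, which is Theorem 2.2 of that paper, we obtain:

\begin{corollary}
\label{corspread} Let $X$ be a space with uncountable dispersion character. \newline
Either $X$ is maximally resolvable, or $X$ has a discrete subspace of size $\Delta(X)$.
\end{corollary}
\qedref{corspread}

\section{Spaces of small extent}

We turn to the problem from \cite{JSS2}. Now the set that we build must be closed, so every point of the space is a potential obstacle. Once more we allow many options at each level and bound the bad ones below a successor cardinal. A point for which this cannot be done will be called fat, and we shall see that a dense set of fat points yields a resolution. The dichotomy is modelled on Pavlov's use of trace points in \cite{Pa}, see also Section 4 of \cite{Li}.

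Let $\langle\lambda_i:i<\kappa\rangle$ be an increasing continuous sequence of cardinals, cofinal in $\lambda$, with $\lambda_0>\kappa$. A \emph{filtration} of a space $X$ of size $\lambda$ is an increasing continuous sequence $\langle X_i:i<\kappa\rangle$ with union $X$ such that $|X_i|=\lambda_i$. Given a filtration, $j(x)$ denotes the least $j$ for which $x\in X_j$.

\begin{definition}
\label{deffat} Fat points. \newline
Fix a filtration of $X$.
\begin{enumerate}
\item [$(\aleph)$] A \emph{system} is a sequence $\bar{D}=\langle D_{i,\xi}:i<\kappa,\ \xi<\lambda_i^+\rangle$ of possibly empty subsets of $X$ such that $|D_{i,\xi}|\leq\lambda_i$, and $D_{i,\xi}\cap D_{i,\zeta}=\varnothing$ whenever $\xi\neq\zeta$.
\item [$(\beth)$] For $f\in\prod_{i<\kappa}\lambda_i^+$ and $j<\kappa$ let $\bar{D}(f,j)=\bigcup\{D_{i,f(i)}:j\leq i<\kappa\}$.
\item [$(\gimel)$] A point $x$ is \emph{fat} iff there is a system $\bar{D}$ with the following property. For every $g\in\prod_{i<\kappa}\lambda_i^+$ there is $f\in\prod_{i<\kappa}\lambda_i^+$ such that $f(i)\geq g(i)$ for all $i\geq j(x)$, and $x\in\cl(\bar{D}(f,j(x)))$.
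\end{enumerate}
\end{definition}

Different fat points may have unrelated systems. Nevertheless, all of them can be served at once.

\begin{lemma}
\label{lemfat} If the fat points are dense in a nonempty open set $U$, then $U$ is $\omega$-resolvable.
\end{lemma}

\pf
Fix a witnessing system $\bar{D}^x$ for each fat point $x$. Well-order the pairs $(x,n)$, where $x$ is fat and $n\in\omega$, so that $j(x)$ is non-decreasing. We choose functions $f_{x,n}$ by recursion along this ordering.

Consider a pair $(x,n)$ and an ordinal $i\geq j(x)$. Let $S_i$ be the union of the following sets:
\begin{enumerate}
\item [$(a)$] $D^y_{l,\xi}$, for all fat $y\in X_i$, all $l<i$ and all $\xi<\lambda_l^+$.
\item [$(b)$] $D^y_{i,f_{y,m}(i)}$, for all pairs $(y,m)$ which precede $(x,n)$.
\end{enumerate}
In $(b)$ we have $y\in X_{j(x)}\subseteq X_i$. Since $|X_i|=\lambda_i$ and $\lambda_l^+\leq\lambda_i$ for $l<i$, we see that $|S_i|\leq\lambda_i$. The sets $D^x_{i,\xi}$ are pairwise disjoint, so there is $g(i)<\lambda_i^+$ such that $D^x_{i,\xi}\cap S_i=\varnothing$ for all $\xi\geq g(i)$. Put $g(i)=0$ for $i<j(x)$. Let $f_{x,n}$ be given by Definition \ref{deffat}$(\gimel)$ for this $g$, and set $E_{x,n}=\bar{D}^x(f_{x,n},j(x))$. Thus $x\in\cl(E_{x,n})$.

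We check that the sets $E_{x,n}$ are pairwise disjoint. Let $(x,n)\neq(y,m)$, $i\geq j(x)$ and $l\geq j(y)$, and compare $D^x_{i,f_{x,n}(i)}$ with $D^y_{l,f_{y,m}(l)}$. By symmetry assume that $l\leq i$. If $l<i$ then $y\in X_i$, and the two sets are disjoint by $(a)$. If $l=i$ then they are disjoint by $(b)$, applied at the later of the two pairs.

Hence the sets $U\cap\bigcup\{E_{x,n}:x\text{ is fat}\}$, for $n\in\omega$, are pairwise disjoint. The closure of each of them contains all the fat points of $U$, so they are dense in $U$.
\qedref{lemfat}

A point which is not fat can be separated from the levels above its own. For the levels below it we need a large set whose bounded parts do not accumulate further up. Such a set is found by the familiar removal of dense left-separated subspaces, as in Theorem \ref{known}$(b)$, performed along one fixed well-ordering.

\begin{lemma}
\label{lemtop} Assume that the underlying set of $X$ is $\lambda$, $\Delta(X)=\lambda$ and $X$ is not $\omega$-resolvable. \newline
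Then there are $L\subseteq X$, a nonempty open set $U$ and a small set $S$ such that:
\begin{enumerate}
\item [$(\aleph)$] $|L\cap O|=\lambda$ for every nonempty open set $O$.
\item [$(\beth)$] If $x\in U\setminus S$ then $x\notin\cl(\{y\in L:y<x\})$.
\end{enumerate}
\end{lemma}

\pf
Let $R_0=X$, and for $k\in\omega$ let
$$
L_k=\{x\in R_k:x\notin\cl(\{y\in R_k:y<x\})\},\qquad R_{k+1}=R_k\setminus L_k.
$$
If an open set $O$ meets $R_k$ then $\min(O\cap R_k)\in L_k$. So $L_k$ is dense in $R_k$. The sets $L_k$ are pairwise disjoint and $X$ is not $\omega$-resolvable, hence some $R_k$ is not dense in $X$.

In particular there is a least $k$ such that $U\cap R_{k+1}$ is small for some nonempty open set $U$. Let $L=R_k$ and $S=U\cap R_{k+1}$. Clause $(\aleph)$ follows from the minimality of $k$ if $k>0$, and from $\Delta(X)=\lambda$ if $k=0$. If $x\in U\setminus S$ then $x\in L_l$ for some $l\leq k$. Since $L\subseteq R_l$, this gives $(\beth)$.
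\qedref{lemtop}

\begin{theorem}
\label{thmextent} Let $\lambda$ be a singular cardinal. \newline
If $X$ is regular, $\Delta(X)\geq\lambda$ and $X$ has no closed discrete subspace of size $\lambda$, then $X$ is $\omega$-resolvable.
\end{theorem}

\pf
Suppose not. By Theorem \ref{known}$(a)$ some nonempty open set has no $\omega$-resolvable subspace. Take a nonempty open subset $O$ of it of the least possible size. By regularity, let $Y\subseteq O$ be the closure of a nonempty open set. Then $|Y|=\Delta(Y)\geq\lambda$, and the closed discrete subsets of $Y$ are small. Theorem \ref{known}$(d)$ excludes $\Delta(Y)>\lambda$. Replacing $X$ by $Y$, we may assume that the underlying set of $X$ is $\lambda$, that $\Delta(X)=\lambda$, and that $X$ has no $\omega$-resolvable subspace.

Let $L,U$ and $S$ be as in Lemma \ref{lemtop}. Choose the sequence $\langle\lambda_i:i<\kappa\rangle$ so that $\lambda_0\geq|S|$, and use the filtration $X_i=\lambda_i\cup S$. By Lemma \ref{lemfat} the fat points are not dense in $U$. By regularity there is a nonempty open set $W$ such that $\cl(W)\subseteq U$ and no point of $\cl(W)$ is fat. For $l<\kappa$ let
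$$
C_l=\cl(L\cap W\cap\lambda_l).
$$

We claim that for every regular $\nu$ with $\kappa<\nu<\lambda$, some $C_l$ contains a closed discrete subset of $X$ of size $\nu$. Consider the subspace $Z=\bigcup_{l<\kappa}C_l$. We have $L\cap W\subseteq Z\subseteq\cl(W)$, so $\Delta(Z)=\lambda$ by Lemma \ref{lemtop}$(\aleph)$. As $Z$ is regular and is not $\omega$-resolvable, Theorem \ref{known}$(d)$ yields a set of size $\nu$ which is closed discrete in $Z$. Since $\nu$ is regular and greater than $\kappa$, $\nu$ many of its points lie in a single $C_l$. The set $C_l$ is closed in $X$ and included in $Z$, so these points form a closed discrete subset of $X$.

Using this claim, choose by recursion a cofinal set $I\subseteq\kappa$ and closed discrete sets $D_i$ for $i\in I$, such that
$$
|D_i|=\lambda_i^+\quad\text{and}\quad D_i\subseteq C_{i'},\quad\text{where }i'=\min(I\setminus(i+1)).
$$
For $i\in I$ partition $D_i$ into sets $D_{i,\xi}$, $\xi<\lambda_i^+$, each of size $\lambda_i$. For $i\notin I$ let all the sets $D_{i,\xi}$ be empty. This defines a system $\bar{D}$.

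No $x\in\cl(W)$ is fat. So for each such $x$ there is $g_x\in\prod_{i<\kappa}\lambda_i^+$ such that $x\notin\cl(\bar{D}(f,j(x)))$ whenever $f(i)\geq g_x(i)$ for all $i\geq j(x)$. Define
$$
f(i)=\sup\{g_x(i):x\in X_i\cap\cl(W)\}.
$$
Since $|X_i|=\lambda_i$, we have $f(i)<\lambda_i^+$. The set $D=\bar{D}(f,0)$ has size $\lambda$. We shall finish by showing that it has no accumulation point.

As $D\subseteq\cl(W)$, it is enough to consider a point $x\in\cl(W)$. For $i\geq j(x)$ we have $x\in X_i$, and hence $f(i)\geq g_x(i)$. Therefore $x\notin\cl(\bar{D}(f,j(x)))$, and if $j(x)=0$ there is nothing more to prove.

Otherwise $j(x)=l+1$ for some $l$, by the continuity of the filtration. Then $x\in U\setminus S$ and $x\geq\lambda_l$, so $x\notin C_l$ by Lemma \ref{lemtop}$(\beth)$. The part of $D$ outside $\bar{D}(f,j(x))$ is covered by the sets $D_i$ with $i\in I$ and $i\leq l$. At most one of these indices satisfies $i'>l$, and for the others $D_i\subseteq C_l$. So $D$ is covered by two sets whose closures omit $x$, together with at most one closed discrete set. Hence $x$ is not an accumulation point of $D$.

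We have found a closed discrete subspace of size $\lambda$, a contradiction.
\qedref{thmextent}

Together with the regular case from \cite{JSS2}, this gives the counterpart of Corollary \ref{corspread}.

\begin{corollary}
\label{corextent} Let $X$ be a regular space with uncountable dispersion character. \newline
Either $X$ is $\omega$-resolvable, or $X$ has a closed discrete subspace of size $\Delta(X)$.
\end{corollary}
\qedref{corextent}

The restriction to countably many colors enters through Theorem \ref{known}$(d)$ and through Lemma \ref{lemtop}, where the removal of left-separated sets has to stop after finitely many steps. Our argument does not go beyond it.

\begin{question}
\label{qmore} Is it provable in ZFC that the space in Theorem \ref{thmextent} is $\omega_1$-resolvable?
\end{question}

\end{document}
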